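\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\rel}[1]{\mathrel{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PA}{\sim_{PA}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sat}{Sat}

\begin{document}

\title[Word problems and provable equivalence]{Word problems of groups
isomorphic to provable equivalence in Peano arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
(1) The word problem of a nontrivial finitely generated c.e.\ group is
computably isomorphic to provable equivalence in Peano arithmetic if and only
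if its classes are pairwise effectively inseparable. Finite generation cannot
be omitted. (2) There is a two-generator finitely presented group for which
the isomorphism and its inverse run in polynomial time. (3) Isomorphism of
finite presentations of groups is not computably isomorphic to provable
equivalence, but becomes so on a c.e.\ class that contains an overgroup of
every finitely presented group.
\end{abstract}

\maketitle

\section{Introduction}

Equivalence relations $E,F$ on $\omega$ are \emph{computably isomorphic} if
there is a computable permutation $h$ of $\omega$ such that, for all $x,y$,
\[
x \rel{E} y \Leftrightarrow h(x) \rel{F} h(y).
\]
If $h$ is merely computable, it is called a \emph{reduction}. A computably
enumerable equivalence relation, or \emph{ceer}, is \emph{universal} if every
ceer reduces to it. The universal ceers fall into many isomorphism types. A
prominent one is that of the relation $\PA$, which holds between two sentences
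when Peano arithmetic proves them equivalent; see
\cite{Bernardi-Montagna,Bernardi-Sorbi,Montagna} and the survey \cite{survey}.

Miller \cite{Miller71} found a finitely presented (f.p.) group whose word
problem is a universal ceer. Nies and Sorbi \cite[Theorem~3.2]{NS} built one
whose word problem is uniformly effectively inseparable (u.e.i.), which
implies universality \cite{ceers}. They asked whether the word problem of a
f.p.\ group can be computably isomorphic to $\PA$. Delle Rose, San Mauro and
Sorbi \cite{DSS} later realized this isomorphism type by a noncommutative
c.e.\ ring. The more recent papers \cite{AHH,AH} study the reducibility
degrees of word problems of groups. To our knowledge the question of Nies and
Sorbi has remained open.

In Theorem~\ref{thm:computable} we answer it by describing all the finitely
generated (f.g.) c.e.\ groups with this word problem. They are the nontrivial
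ones in which distinct elements are effectively inseparable, with no
uniformity assumed. In particular the group of Nies and Sorbi is an example.
Theorem~\ref{thm:infinite} shows that the description fails without finite
generation, even for abelian groups with u.e.i.\ word problem.

Since words and sentences are strings, one can ask for much more.

\begin{defn}
Equivalence relations on sets of strings are \emph{polynomially isomorphic} if
some bijection between their domains carries one relation to the other, and
both this bijection and its inverse are computable in polynomial time.
\end{defn}

Our main result, Theorem~\ref{thm:main}, is that every f.g.\ c.e.\ group
embeds in a two-generator f.p.\ group whose word problem is polynomially
isomorphic to $\PA$. The f.g.\ c.e.\ groups with such a word problem are
characterized in Theorem~\ref{thm:poly}. Effective inseparability is no longer
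enough: Theorem~\ref{thm:strict} gives a f.p.\ group whose word problem is
computably, but not polynomially, isomorphic to $\PA$.

Nies and Sorbi also conjectured that isomorphism of finite presentations of
groups is computably isomorphic to $\PA$. In Section~\ref{sec:iso} we observe
that this is false, and prove it for the groups generated by homomorphic
images of any fixed nontrivial f.p.\ group with effectively inseparable word
problem.

We leave two questions open. Which f.p.\ groups have their presentations
effectively inseparable from those of the trivial group? Can the isomorphism
of Theorem~\ref{thm:main} be chosen so that lengths of proofs and areas of van
Kampen diagrams correspond up to a polynomial?

\section{Background and preliminaries}

All finite objects are coded as binary strings in a standard efficient way,
and $|x|$ is the length of the code of $x$. When running time is not an issue
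we identify strings with natural numbers. We write $\phi_e$ for the partial
computable function with index $e$, and refer to \cite{Soare} for
computability theory.

\subsection*{Group theory}
Our reference is \cite{LS}. A group $G=\la X;R\ra$ is \emph{c.e.} if $X$ is
computable and $R$ is c.e. For a f.g.\ group we take $X$ finite. A \emph{word}
is any string over $X^{\pm1}$. The \emph{word problem} $=_G$ is the relation
on words of denoting the same element, and $[w]_G$ is the class of $w$. In
\cite{NS} only reduced words are used; Theorem~\ref{thm:computable} and its
proof hold equally with that convention.

\subsection*{Effective inseparability}
A disjoint pair $(A,B)$ is \emph{effectively inseparable} (\emph{e.i.}) if a
partial computable \emph{productive function} finds, from indices of any
disjoint c.e.\ supersets of $A$ and $B$, a point outside both. Choose the
pairing function so that the strings $0$ and $1$ are not pairs. Put
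$U(\la e,u\ra)=\phi_e(u)$, leave $U$ undefined elsewhere, and let
\[
K_i=\{c: U(c)=i\}\qquad (i=0,1).
\]
It is classical (see \cite[II.4]{Soare}) that a disjoint pair $(A,B)$ of c.e.\
sets is e.i.\ if and only if some computable function maps $K_0$ into $A$ and
$K_1$ into $B$. A productive function can be found uniformly from such a map.

\begin{defn}
Let $E$ be a ceer. A \emph{switch} from $x_0$ to $x_1$ is a computable
function $s$ such that $s(c)\rel{E}x_i$ whenever $c\in K_i$. A
\emph{polynomial switch} from $x_0$ to $x_1$ is a polynomial time function $s$
such that $s(0)\rel{E}x_0$, $s(1)\rel{E}x_1$, and
\[
U(c)\downarrow\ \Rightarrow\ s(c)\rel{E}s(U(c)).
\]
In a group, a (polynomial) switch \emph{for} $g$ is one from $1$ to $g$.
\end{defn}

A polynomial switch is a switch. It respects the equivalence relation
generated by the graph of $U$, which is the standard example of a precomplete
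ceer (see \cite{survey}). We allow $x_0\rel{E}x_1$ in the definition. For
inequivalent $x_0,x_1$, a switch exists exactly when their classes are e.i.

\subsection*{C.e.\ equivalence relations}
A ceer $E$ is \emph{e.i.} if any two distinct classes are e.i. It is
\emph{u.e.i.} if productive functions can be found uniformly from
representatives of the two classes. It is \emph{uniformly finitely
precomplete} (\emph{u.f.p.}) if there is a total computable function $f$ such
that, for all finite sets $S$ and all $e,x$,
\[
\phi_e(x)\downarrow\in[S]_E\ \Rightarrow\ f(S,e,x)\rel{E}\phi_e(x).
\]
Here $[S]_E$ is the union of the classes that meet $S$. A \emph{diagonal
function} is a computable $\delta$ such that $\delta(x)$ is never equivalent
to $x$. We use the following facts; see also \cite[Section~4]{NS}.

\begin{thm}[\cite{Montagna,Bernardi-Montagna,ceers}]\label{thm:montagna}
Every u.f.p.\ ceer is u.e.i. A ceer is computably isomorphic to $\PA$ if and
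only if it is u.f.p.\ and has a diagonal function.
\end{thm}

\section{Finitely generated groups with e.i.\ word problem}

To prove that a word problem is u.f.p., we multiply together one switch for
each member of $S$. This method has been used for lattices \cite{lattices} and
rings \cite{DSS}. For groups there is an obstacle: being u.e.i.\ supplies a
switch for $d$ only when $d\ne1$, and we cannot tell whether this is the case.
Finite generation lets us build the switch letter by letter instead. The
following lemma is a variant of \cite[Lemma~3.1]{NS}.

\begin{lem}\label{lem:normal}
In a f.g.\ c.e.\ group, the elements that have a switch form a normal
subgroup. A homomorphism of f.g.\ c.e.\ groups maps such elements to such
elements. The same statements hold for polynomial switches.
\end{lem}

\begin{proof}
The empty word gives a constant switch for $1$. If $s,t$ are switches for
$g,h$, and $v$ is a word, then $s(c)t(c)$, $s(c)^{-1}$ and $v^{-1}s(c)v$
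define switches for $gh$, $g^{-1}$ and $v^{-1}gv$. A homomorphism is given by
substituting fixed words for the generators, and we apply this substitution to
$s(c)$. All these operations preserve polynomial switches.
\end{proof}

\begin{thm}\label{thm:computable}
For a nontrivial f.g.\ c.e.\ group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is normally generated by elements $w$ such that $([1]_G,[w]_G)$ is
e.i.;
\item $=_G$ is e.i.;
\item $=_G$ is u.e.i.;
\item $=_G$ is u.f.p.;
\item $=_G$ is computably isomorphic to $\PA$.
\end{enumerate}
\end{thm}

\begin{proof}
If $g\ne_G1$ then $w\mapsto wg$ is a diagonal function. So
Theorem~\ref{thm:montagna} gives (5)$\Leftrightarrow$(4)$\Rightarrow$(3).
Clearly (3)$\Rightarrow$(2)$\Rightarrow$(1).

Assume (1). By Lemma~\ref{lem:normal} we can fix a switch $s_a$ for each of
the finitely many letters $a\in X^{\pm1}$. For a word $d=a_1\cdots a_l$ put
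\[
d[c]=s_{a_1}(c)\cdots s_{a_l}(c).
\]
This word is computable from $d$ and $c$. It equals $1$ in $G$ if $c\in K_0$,
and equals $d$ if $c\in K_1$, whether or not $d=_G1$.

Given $S=\{d_1,\dots,d_k\}$, $e$ and $x$, consider the search that waits for
$\phi_e(x)$ to converge and then enumerates $=_G$ until it finds a $j$ with
$\phi_e(x)=_Gd_j$. We can compute $c_1,\dots,c_k$ such that, if the search
returns $j$, then $U(c_j)=1$ and $U(c_i)=0$ for $i\ne j$. Let
\[
f(S,e,x)=d_1[c_1]\cdots d_k[c_k].
\]
The function $f$ is total. If $\phi_e(x)\downarrow\in[S]_G$ then the search
returns some $j$, and $f(S,e,x)=_Gd_j=_G\phi_e(x)$. This proves (4).
\end{proof}

\begin{cor}
The word problem of the f.p.\ group built in \cite[Theorem~3.2]{NS} is
computably isomorphic to $\PA$.
\end{cor}

For ceers in general, u.e.i.\ does not imply u.f.p.\ (see
\cite{survey,jumps}). We show that the implication also fails for infinitely
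generated groups.

\begin{thm}\label{thm:infinite}
There is a c.e.\ elementary abelian $2$-group whose word problem is u.e.i.\
but not u.f.p.
\end{thm}

\begin{proof}
Let $\Sigma$ be the least set of formal symbols that contains
$g,d_0,d_1,\dots$ and contains a symbol $s(v,c)$ for each finite
$v\subseteq\Sigma$ and each string $c$. The finite subsets of $\Sigma$ form a
computable vector space $W$ over $\mathbb F_2$ with basis $\Sigma$, and we use
them as words. We enumerate a subspace $N$ such that
\begin{enumerate}
\item[(i)] $g\notin N$;
\item[(ii)] if $v\notin N$ then $c\mapsto s(v,c)$ is a switch for $v$ in
$W/N$;
\item[(iii)] if $\phi_e(d_e)\downarrow\in W$ then $\phi_e(d_e)$ is congruent
to $0$ or to $d_e$ modulo $N$.
\end{enumerate}

These conditions suffice. By (ii), for incongruent $u,v$ the map $c\mapsto
u+s(u+v,c)$ is a switch from $u$ to $v$. So the word problem of $W/N$ is
u.e.i. Suppose that $f$ witnesses that it is u.f.p. Given $d\in W$, the
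Recursion Theorem provides, uniformly, an index $e$ with the following
behaviour. Put $y=f(\{g,d+g\},e,0)$. Then $\phi_e(0)$ waits to see $y\in N$ or
$y+d\in N$, and outputs $g$ or $d+g$ respectively. Either outcome would give
$g\in N$. So $d\mapsto y$ is a computable function whose value is never
congruent to $0$ or $d$, contrary to (iii).

\emph{Moves.} At each moment finitely many symbols have been
\emph{eliminated}. The others are \emph{free}, and form a basis modulo the
current $N$. Let $\bar v$ be the expression of $v$ in this basis. Draw an
arrow from each free symbol $s(v,c)$ to each member of $\bar v$. A symbol
\emph{reaches} another if a directed path, possibly of length $0$, leads from
the first to the second. Let $R(v)$ be the set of symbols reached by members
of $\bar v$. We maintain that there are no directed cycles and that each
$R(v)$ is finite. This holds at the start, when $N=0$.

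Call $x\in\bar y$ a \emph{top symbol} of $y$ if no other member of $\bar y$
reaches $x$. For such an $x$, the \emph{move} $(y,x)$ adds $y$ to $N$ and
eliminates $x$, replacing it by $\bar y+x$. Each new arrow goes from a symbol
that used to point to $x$ to a member of $\bar y\smallsetminus\{x\}$. A cycle
would contain a new arrow. Its segment from the head of that arrow to the tail
of the next new arrow would show that a member of $\bar y\smallsetminus\{x\}$
used to reach $x$. So no cycle is created. Also, the new $R(v)$ is contained
in the old $R(v)\cup R(y)$.

\emph{Claim.} Suppose $d_e\in R(y)$. Then we can effectively put $y$ into $N$
by finitely many moves that involve only symbols of the present $R(y)$. Each
move eliminates either $d_e$ or a symbol $s(v,c)$ with $v$ already in $N$.

We argue by induction on the size of $R(y)$. Choose a top symbol $x$ of $y$
that reaches $d_e$. If $x=d_e$, make the move $(y,x)$. Otherwise $x=s(v,c)$
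with $d_e\in R(v)$. The set $R'=R(y)\smallsetminus\{x\}$ contains $R(v)$, and
no arrow leaves it. Apply the inductive hypothesis to put $v$ into $N$. These
moves involve only symbols of $R'$. So afterwards we still have $x\in\bar y$
and $\bar y\smallsetminus\{x\}\subseteq R'$, and still no arrow leaves $R'$.
Hence $x$ is a top symbol of $y$, and the move $(y,x)$ proves the claim.

\emph{Construction.} We dovetail the following tasks, performing each once.
\begin{itemize}
\item For each $v\in W$ and each $c$ enumerated in $K_0\cup K_1$: if
$x=s(v,c)$ is free, make the move $(x,x)$ if $c\in K_0$, and the move
$(x+v,x)$ if $c\in K_1$. These are legal since there are no cycles.
\item When $\phi_e(d_e)$ converges to $y\in W$: if $d_e\in R(y)$, use the
claim to put $y$ into $N$. Otherwise make the move $(y+d_e,d_e)$. No other
task eliminates $d_e$, so it is free when this task begins.
\end{itemize}
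The symbol $g$ is never eliminated, which gives (i). If $v\notin N$, then
$s(v,c)$ can be eliminated only by its own task, which gives (ii). The tasks
of the second kind give (iii).
\end{proof}

\section{Polynomial time isomorphisms}

The back-and-forth argument behind Theorem~\ref{thm:montagna} treats one point
at a time, and each new image must be able to imitate all the earlier ones.
This gives no polynomial bound. We will instead treat all strings up to a
given length at once. For this, the new images must also be able to imitate
one another.

\begin{defn}\label{def:pufp}
Let $E$ be a ceer on a nonempty polynomial time decidable set $\Omega$. We
call $E$ \emph{polynomially u.f.p.} if there is a function
$f(e,n,u)\in\Omega$, computable in time polynomial in $|e|+n+|u|$, such that
\begin{enumerate}
\item[(a)] if $\phi_e(u)=(0,x)$ with $x\in\Omega$ and $|x|\le n$, then
$f(e,n,u)\rel{E}x$;
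\item[(b)] if $\phi_e(u)=(1,u')$, then $f(e,n,u)\rel{E}f(e,n,u')$.
\end{enumerate}
A \emph{padding function} is a polynomial time map
$\pi\colon\Omega\times\{0,1\}^*\to\Omega$ such that $\pi(x,y)\rel{E}x$,
$|\pi(x,y)|>|y|$, and $y$ can be recovered from $\pi(x,y)$ in polynomial time.
\end{defn}

\begin{prop}\label{prop:iso}
Let $E_0,E_1$ be polynomially u.f.p.\ ceers, each with a padding function and
a polynomial time diagonal function. Then $E_0$ and $E_1$ are polynomially
isomorphic.
\end{prop}

\begin{proof}
Let $\Omega_i,f_i,\pi_i,\delta_i$ be the data for $E_i$, and fix
$o_i\in\Omega_i$. Subscripts of these objects are read modulo $2$. Take an
increasing polynomial $q$ with $q(n)\ge n$ and $|\delta_i(x)|\le q(|x|)$. Take
an integer $b\ge2$ such that $|f_i(e,q(n),\la k,x\ra)|\le n^b$ whenever
$n\ge2$ and $|e|,k,|x|\le n$. For an index $e$, to be chosen below, define
\[
n_0=|e|+|o_0|+|o_1|+2,\qquad n_{k+1}=n_k^b,\qquad
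B_k=\{x\in\Omega_k:|x|\le n_k\},
\]
and $B_{-1}=\emptyset$. We obtain maps
\[
h_k\colon B_k\to B_{k+1},\qquad h_k(x)=f_{k+1}(e,q(n_k),\la k,x\ra).
\]

\emph{Choice of $e$.} Fix $k$. Let $Z$ be the disjoint union of $B_{k-1}$,
whose elements we call \emph{old}, and $B_k$, whose elements we call
\emph{new}. Order $Z$ linearly, with the old elements first. There are two
c.e.\ equivalence relations on $Z$:
\begin{itemize}
\item $\rho$ is the pullback of $E_k$ along the map that is $h_{k-1}$ on old
elements and the identity on new ones;
\item $\rho'$ is the pullback of $E_{k+1}$ along the map that is the identity
on old elements and $h_k$ on new ones.
\end{itemize}
The following procedure enumerates $\rho$ and $\rho'$, one pair at a time, and
assigns values to some new elements. Suppose that a pair $z<x$ appears, with
$x$ new and as yet unassigned.
\begin{enumerate}
\item[(I)] If the pair appears in $\rho$, assign to $x$ the value $(0,z)$ if
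$z$ is old, and $(1,\la k,z\ra)$ if $z$ is new. We say that $x$
\emph{points to} $z$.
\item[(II)] If the pair appears in $\rho'$ and $z$ is old, assign
$(0,\delta_{k+1}(z))$ to $x$. If it appears in $\rho'$ and $z$ is new and
unassigned, assign $(0,o_{k+1})$ to $x$ and $(0,\delta_{k+1}(o_{k+1}))$
to~$z$.
\end{enumerate}
In all other cases do nothing. The procedure is uniform in $e$ and $k$. By the
Recursion Theorem we can fix $e$ so that, for all $k$ and $x\in B_k$,
$\phi_e(\la k,x\ra)$ is the value assigned to $x$, if there is one.

\emph{Verification.} All the elements of $\Omega_{k+1}$ named in (I) and (II)
have length at most $q(n_k)$, so condition (a) applies to them. An assignment
under (II) would therefore make $z$ and $x$ inequivalent under $\rho'$,
although the pair lies in $\rho'$. So no such assignment is ever made. By (a)
and (b), if $x$ points to $z$ then they are equivalent under both $\rho$ and
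$\rho'$.

Call an element a \emph{root} if it is old or is never assigned. Following
pointers, we see that each element is equivalent, under both relations, to one
and the same root. If $z<x$ are roots and $x$ is new, then they are equivalent
under neither relation, since otherwise $x$ would have been assigned. Thus
$\rho=\rho'$, provided that the two relations agree on the old elements.

Agreement on the old elements says that $h_{k-1}$ reduces $E_{k-1}$,
restricted to $B_{k-1}$, to $E_k$. Agreement on the new elements says the same
of $h_k$. By induction, $\rho=\rho'$ for every $k$, and every $h_k$ is a
reduction. An old element $y$ is $\rho$-equivalent to the new element
$h_{k-1}(y)$, so
\begin{equation}\label{eq:inverse}
h_k(h_{k-1}(y))\rel{E_{k-1}}y\qquad(y\in B_{k-1}).
\end{equation}
Applying this twice, we get for $x\in B_k$
\begin{equation}\label{eq:coherent}
h_{k+2}(x)\rel{E_{k+1}}h_{k+2}(h_{k+1}(h_k(x)))\rel{E_{k+1}}h_k(x).
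\end{equation}
For $x\in\Omega_i$ let $g_i(x)=h_k(x)$, where $k\equiv i \pmod 2$ is least
with $|x|\le n_k$. By \eqref{eq:inverse} and \eqref{eq:coherent}, $g_0$ and
$g_1$ induce mutually inverse bijections between the classes. They run in
polynomial time, because either $k\le1$ or $n_k=n_{k-2}^{b^2}<|x|^{b^2}$.

\emph{The bijection.} We finish with the argument of Berman and Hartmanis
\cite{BH}. The maps $\hat g_i(x)=\pi_{i+1}(g_i(x),x)$ are injective, increase
length, and induce the same maps on classes as the $g_i$. Membership in their
ranges, and their inverses, can be computed in polynomial time. Given
$x\in\Omega_0$, apply $\hat g_1^{-1},\hat g_0^{-1},\hat g_1^{-1},\dots$ for as
long as possible. This takes at most $|x|$ steps. Put $h(x)=\hat g_0(x)$ if
the process stops in $\Omega_0$, and $h(x)=\hat g_1^{-1}(x)$ otherwise. This
is the Cantor--Bernstein bijection. It runs in polynomial time, and so does
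its inverse, which has the symmetric description. In both cases
$h(x)\rel{E_1}g_0(x)$, so $h$ is an isomorphism.
\end{proof}

We write sentences of arithmetic with $\neg,\wedge,\vee,\to,\exists,\forall$,
treating $\leftrightarrow$ as an abbreviation. Numerals and indices of
variables are written in binary notation.

\begin{lem}\label{lem:PA}
The ceer $\PA$ satisfies the hypotheses of Proposition~\ref{prop:iso}.
\end{lem}

\begin{proof}
Negation is a diagonal function. To pad $x$ with $y$, conjoin to $x$ the
equation $\nu=\nu$, where $\nu$ is the numeral with binary expansion $1y$.

We need short partial truth definitions (compare \cite{Pudlak}). A sentence
$x$ with $|x|\le n$ has at most $n$ quantifiers. So from $n$ and $x$ we can
compute a quantifier-free formula $M_{n,x}$ such that $x$ is logically
equivalent to
\[
\exists v_1\forall v_2\cdots\exists v_{2n-1}\forall v_{2n}\,M_{n,x}.
\]
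Let $\mu(n,y,m)$ represent the function $(n,x)\mapsto M_{n,x}$ in $PA$. Let
$\Sat(m,\sigma)$ be the usual formula saying that the sequence $\sigma$
satisfies the quantifier-free formula $m$; $PA$ proves its Tarski
biconditionals \cite[Chapter~I]{HP}. Let $\Tr_n(y)$ be
\[
\exists m\Bigl[\mu(n,y,m)\wedge\exists v_1\forall v_2\cdots\forall v_{2n}\,
\exists\sigma\Bigl(\bigwedge_{i=1}^{2n}(\sigma)_i=v_i\wedge
\Sat(m,\sigma)\Bigr)\Bigr].
\]
This formula can be written down in time polynomial in $n$, and $PA$ proves
$\Tr_n(\ulcorner x\urcorner)\leftrightarrow x$ whenever $|x|\le n$.

Let $C(e,u,y)$ be the natural $\Sigma_1$ formula saying that there is a finite
sequence $u=u_0,\dots,u_l$ with $\phi_e(u_i)=(1,u_{i+1})$ for $i<l$ and
$\phi_e(u_l)=(0,y)$. Let $f(e,n,u)$ be the sentence
\[
\exists y\,[C(e,u,y)\wedge\Tr_n(y)],
\]
with numerals in place of $e$ and $u$. The theory $PA$ proves every true
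statement $\phi_e(u)=z$, and proves that $\phi_e$ is single-valued. So if
$\phi_e(u)=(0,x)$, it proves $\forall y\,[C(e,u,y)\leftrightarrow y=\ulcorner
x\urcorner]$. If $\phi_e(u)=(1,u')$, it proves $\forall
y\,[C(e,u,y)\leftrightarrow C(e,u',y)]$. These give (a) and (b).
\end{proof}

\begin{thm}\label{thm:poly}
For a nontrivial f.g.\ c.e.\ group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is normally generated by elements that have polynomial switches;
\item $=_G$ is polynomially u.f.p.;
\item $=_G$ is polynomially isomorphic to $\PA$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). By Lemma~\ref{lem:normal} each letter $a\in X^{\pm1}$ has
a polynomial switch $s_a$. By the Recursion Theorem, fix $j$ such that
\[
\phi_j(\la e,u,i,a\ra)=
\begin{cases}
\la j,\la e,u',i,a\ra\ra&\text{if }\phi_e(u)=(1,u'),\\
1&\text{if }\phi_e(u)=(0,x)\text{ and $a$ is the $i$-th letter of $x$},\\
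0&\text{if }\phi_e(u)=(0,x)\text{ and it is not}.
\end{cases}
\]
The last case includes the possibility that $x$ has fewer than $i$ letters.
Fix an order on the letters, and let
\[
f(e,n,u)=\prod_{i=1}^{n}\ \prod_{a\in X^{\pm1}}s_a(\la j,\la e,u,i,a\ra\ra).
\]
This is computable in polynomial time. If $\phi_e(u)=(0,x)$ with $|x|\le n$,
the $i$-th inner product equals the $i$-th letter of $x$ in $G$, or $1$ if
there is no such letter. This gives (a). If $\phi_e(u)=(1,u')$, each factor of
$f(e,n,u)$ equals the corresponding factor of $f(e,n,u')$ in $G$. This
gives~(b).

(2)$\Rightarrow$(3). Take a generator $a\ne_G1$. Then $x\mapsto xa$ is a
diagonal function. To pad $x$ with $y$, append $aaa^{-1}a^{-1}$ to $x$, and
then append $aa^{-1}$ for each $0$ of $y$ and $a^{-1}a$ for each $1$. We
recover $y$ by reading two letters at a time from the right. Now apply
Proposition~\ref{prop:iso} and Lemma~\ref{lem:PA}.

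(3)$\Rightarrow$(1). Let $x_0,x_1$ be sentences, and let $f$ be the function
of Lemma~\ref{lem:PA}. Choose $j$ with $\phi_j(0)=(0,x_0)$,
$\phi_j(1)=(0,x_1)$, and $\phi_j(c)=(1,U(c))$ whenever $U(c)\downarrow$. Then
$c\mapsto f(j,|x_0|+|x_1|,c)$ is a polynomial switch from $x_0$ to $x_1$.
Transporting these switches along the isomorphism, we obtain a polynomial
switch for every element of $G$.
\end{proof}

By Lemma~\ref{lem:normal}, condition (1) does not depend on the finite
generating set, and it passes to c.e.\ quotients.

\section{A finitely presented group with word problem polynomially isomorphic
to $\PA$}

The plan is that of Miller \cite{Miller81}, which is also followed in
\cite{NS}. We code a switch for an element $w$ into a f.g.\ c.e.\ group, apply
Higman's theorem, and then make $w$ a normal generator. For the last step we
use small cancellation, in the manner of Schupp \cite{Schupp}, because we will
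also need to control the word problem.

\begin{lem}\label{lem:generate}
Let $L$ be a f.p.\ group and $1\ne w\in L$. Then $L$ embeds in a two-generator
f.p.\ group $D$ that is the normal closure of $w$. Moreover, triviality in $D$
of a word of length $n$ can be decided by asking an oracle for $=_L$ about
words of length $O(n)$.
\end{lem}

\begin{proof}
Let $x_0=w$, and let $x_1,\dots,x_m$ be the nontrivial generators of $L$.
Choose nonzero integers $k_{j,i}$, for $0\le j\le m$ and $1\le i\le20$, with
distinct absolute values and with $\sum_ik_{0,i}=1$. Let $D$ be the quotient
of $L*\la p\ra$, where $p$ has infinite order, by the relators
\[
R_j=x_j\,p^{k_{j,1}}\,w\,p^{k_{j,2}}\cdots w\,p^{k_{j,20}}\qquad(0\le j\le m).
\]
The relators with $j\ge1$ show that $w$ and $p$ generate $D$. If we set $w=1$,
then $R_0$ gives $p=1$. So $w$ normally generates $D$.

Each $R_j$ has $40$ syllables, and no power of $p$ occurs twice as a syllable
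in the cyclic words $R_j^{\pm1}$. Hence no piece has a power of $p$ as an
interior syllable, and pieces have at most $3$ syllables. The condition
$C'(1/6)$ over the free product follows. By \cite[Theorem~V.9.3]{LS}, the
normal form of any nontrivial element of the kernel of $L*\la p\ra\to D$
contains more than half of a cyclic permutation of some $R_j^{\pm1}$. In
particular $L$ embeds in $D$.

Dehn's algorithm therefore applies. Using the oracle, put the word in normal
form and look for such a subword; if there is one, replace it by the inverse
of the remainder of the relator. Each replacement lowers the number of
syllables and adds boundedly many letters. So all the queries have
length~$O(n)$.
\end{proof}

\begin{thm}\label{thm:main}
Every f.g.\ c.e.\ group $H$ embeds in a two-generator f.p.\ group $D$ whose
word problem is polynomially isomorphic to $\PA$. The word problem of every
nontrivial c.e.\ quotient of $D$ is also polynomially isomorphic to $\PA$.
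\end{thm}

\begin{proof}
Let $\Phi$ be the group with a generator $\zeta_c$ for each string $c$, and
relations $\zeta_0=1$ and $\zeta_c=\zeta_{U(c)}$ whenever $U(c)\downarrow$.
There is a homomorphism $\Phi\to\mathbb Z$ that sends $\zeta_c$ to $1$ if some
iterate $U^i(c)$, $i\ge0$, is the string $1$, and to $0$ otherwise. So
$\zeta_1$ is nontrivial.

Let $\tilde c$ be the word obtained from $c$ by replacing $0,1$ with letters
$a,b$. The elements $u_c=\tilde c^{-1}d\,\tilde c$ freely generate a subgroup
of the free group $F(a,b,d)$. The elements $\zeta_cu_c$ freely generate a
subgroup of $\Phi*F(a,b,d)$, as we see by killing $\Phi$. So we can form the
HNN-extension
\[
A=\la\,\Phi*F(a,b,d),\,t\,;\ t^{-1}u_ct=\zeta_cu_c\text{ for all }c\,\ra,
\]
and $\Phi$ embeds in it. In $A$ the element $\zeta_c$ is given by the word
\[
s(c)=t^{-1}u_c\,t\,u_c^{-1}.
\]
Thus $A$ is a c.e.\ group generated by $a,b,d,t$, and $s$ is a polynomial
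switch for the nontrivial element $w=\zeta_1$.

By Higman's theorem \cite{Higman}, every f.g.\ c.e.\ group embeds in a f.p.\
group. Embed $A*H$ in a f.p.\ group $L$, and let $D$ be given by
Lemma~\ref{lem:generate}. In $D$, and in each c.e.\ quotient of $D$, the image
of $w$ is a normal generator. It has a polynomial switch by
Lemma~\ref{lem:normal}. Now apply Theorem~\ref{thm:poly}.
\end{proof}

The stronger conclusion does not follow from effective inseparability.

\begin{thm}\label{thm:strict}
There is a two-generator f.p.\ group whose word problem is computably
isomorphic to $\PA$, but not polynomially isomorphic to it.
\end{thm}

\begin{proof}
Take an e.i.\ pair $(Y_0,Y_1)$ of c.e.\ subsets of $\omega$. Put
$r_n=\prod_{i=1}^{100}ab^{100n+i}$, and let
\[
A=\la a,b\,;\ r_n\ (n\in Y_0),\ r_na\ (n\in Y_1)\ra.
\]
No piece contains $(ab^ka)^{\pm1}$ with $k\ge1$. So a piece of the relator of
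index $n$ has at most $200n+202$ letters, and the presentation satisfies
$C'(1/6)$. By Greendlinger's lemma \cite[Section~V.4]{LS}, $a\ne_A1$, and
Dehn's algorithm for words with at most $n$ letters needs only the relators of
index at most $n$. The map $n\mapsto r_n^{-1}$ sends $Y_0$ into $[1]_A$ and
$Y_1$ into $[a]_A$, so $a$ has a switch.

Let $t(n)$ be the stage by which all elements of $Y_0\cup Y_1$ up to $n$ have
been enumerated. Consider the machine that runs Dehn's algorithm with the
relators enumerated by stage $1,2,\dots$ in turn. It accepts exactly the
trivial words. It accepts those with at most $n$ letters within time
$T(n)=n\,\gamma(n,t(n))$, for some computable $\gamma\ge1$ that is
nondecreasing in both arguments. Since $T(n)/n$ is nondecreasing, $T^4$ is
superadditive.

We use the following result of Birget, Ol'shanskii, Rips and Sapir
\cite[Theorem~1.1]{BORS}, in which $T$ need not be computable. Suppose that a
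nondeterministic machine accepts the trivial words of a f.g.\ group with time
function at most $T$, and $T^4$ is superadditive. Then the group embeds in a
f.p.\ group with an isoperimetric function equivalent to $n^2T(n^2)^4$. Let
$L$ be such an overgroup of $A$, and let $D$ be given by
Lemma~\ref{lem:generate} with $w=a$. By Lemma~\ref{lem:normal} and
Theorem~\ref{thm:computable}, $=_D$ is computably isomorphic to $\PA$.

Given a bound on the area of a word, one can decide whether it is trivial. So
for some constant $C$, the restriction of $=_D$ to words of length at most $n$
can be computed from $n$ and $t(Cn^2)$. The latter can be computed from $n$
and the number of elements of $Y_0\cup Y_1$ up to $Cn^2$. Altogether $O(\log
n)$ bits suffice to compute this restriction.

Let $Q$ be the c.e.\ set of strings $x$ whose Kolmogorov complexity is less
than $|x|$. We have $x\in Q$ if and only if the $\Sigma_1$ sentence saying so
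is provably equivalent to $0=0$. If $=_D$ were polynomially isomorphic to
$\PA$, then $Q\cap\{0,1\}^m$ could therefore be computed from $O(\log m)$
bits. So could the first string of length $m$ outside $Q$, which exists by
counting. For large $m$ this is a contradiction.
\end{proof}

\section{The isomorphism problem}\label{sec:iso}

Let $\cong_{f.p.}$ be the ceer of isomorphism between finite presentations of
groups. It is universal by \cite{Miller71}. The conjecture in
\cite[Section~4]{NS} that it is computably isomorphic to $\PA$ fails for a
simple reason.

\begin{prop}\label{prop:separate}
Let $H$ be a nontrivial hyperbolic group. Then a computable set separates the
finite presentations of $H$ from those of the trivial group. In particular
$\cong_{f.p.}$ is not e.i., and so is not computably isomorphic to $\PA$.
\end{prop}

\begin{proof}
Take the set of finite presentations of groups that have a nontrivial
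homomorphism to $H$. For finite $H$ it is decidable by exhaustive search,
which already proves the second assertion. In general it is decidable because
solvability of finite systems of equations and inequations in a hyperbolic
group is decidable \cite{DG}.
\end{proof}

A recent preprint of Sandhu and Thom \cite{ST}, building on \cite{OpenAI},
gives a nontrivial hyperbolic group with no nontrivial finite quotient.
Granting that result, the conjecture fails even when restricted to groups with
no nontrivial finite quotient. We now give classes on which it holds.

For a f.p.\ group $D$, let $\CC_D$ be the set of finite presentations of
groups that are generated by finitely many homomorphic images of $D$. This set
is closed under isomorphism, free products, and adding finitely many relators.
It is infinite. It is also c.e., because membership is certified by finitely
many tuples of words that satisfy the relators of $D$, together with
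expressions for the generators in terms of these words. We identify $\CC_D$
with $\omega$ by a computable bijection.

\begin{thm}\label{thm:class}
Let $D$ be a nontrivial f.p.\ group with e.i.\ word problem. The restriction
of $\cong_{f.p.}$ to $\CC_D$ is computably isomorphic to $\PA$. Every f.p.\
group embeds in a group with a presentation in $\CC_D$.
\end{thm}

\begin{proof}
Fix switches for the generators of $D$. Given $P\in\CC_D$, search for a
certificate of membership. From it we compute, as in Lemma~\ref{lem:normal}, a
switch $s_a$ for each generator $a$ of $P$. Let $P[c]\in\CC_D$ be obtained by
adding the finitely many relators $s_a(c)$ to $P$. Then $P[c]\cong P$ if $c\in
K_0$, and $P[c]$ is trivial if $c\in K_1$.

Given $S=\{P_1,\dots,P_k\}\subseteq\CC_D$, $e$ and $x$, consider the search
for a $j$ with $\phi_e(x)\cong P_j$. Compute $c_1,\dots,c_k$ such that, if the
search returns $j$, then $U(c_j)=0$ and $U(c_i)=1$ for $i\ne j$. The function
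\[
f(S,e,x)=P_1[c_1]*\cdots*P_k[c_k]
\]
shows that the restricted ceer is u.f.p. The map $P\mapsto P*D$ is a diagonal
function, since rank is additive under free products by the Grushko--Neumann
Theorem \cite[Section~IV.1]{LS}. The first assertion now follows from
Theorem~\ref{thm:montagna}.

Given a f.p.\ group $H$, apply Lemma~\ref{lem:generate} to $D*H$ and a
nontrivial $w\in D$. The resulting group is generated by finitely many
conjugates of $w$, and hence by finitely many conjugates of $D$.
\end{proof}

\begin{cor}
Let $G,G'$ be nonisomorphic f.p.\ groups, each of which is trivial or has
e.i.\ word problem. Then the sets of finite presentations of $G$ and of $G'$
are e.i.
\end{cor}

\begin{proof}
The group $D=G*G'$ is nontrivial, and has e.i.\ word problem by
Lemma~\ref{lem:normal} and Theorem~\ref{thm:computable}. Both $G$ and $G'$ are
quotients of $D$, so their presentations lie in $\CC_D$. By
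Theorem~\ref{thm:class} there is a switch from a presentation of $G$ to one
of~$G'$.
\end{proof}

\end{document}
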